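\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\veps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title{\bf\Large Minimal growth of the coefficients of linear\\ differential equations with deficient solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how slowly the entire coefficients of $f''+A(z)f'+B(z)f=0$ can grow when a solution $f$ of given order $\rho>1/2$ has $0$ as a Nevanlinna deficient value. For $1/2<\rho<1$ there is an explicit constant $\tau(\rho)>0$ such that $T(r,A)\sim\tau\log^2r$ is possible if and only if $\tau>\tau(\rho)$. For $\rho\geq1$ the coefficient $A$ may be transcendental of arbitrarily slow growth. In both cases $T(r,B)\leq T(r,A)+O(\log r)$, and the solutions constructed are admissible. This improves a theorem of Gundersen, Heittokangas and Wen, where the coefficients have order at most $\rho$. An optimal result for Valiron deficient values is also proved, including the case of logarithmic order two that was left open. The solutions are built from rescaled zeros of Hermite polynomials, and the lower bound comes from a sharp minimum modulus estimate for functions with few distinct zeros.
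\end{abstract}

\section{Introduction}

This paper concerns solutions with few zeros of the equation
\begin{equation}\label{lde}
f''+A(z)f'+B(z)f=0,
\end{equation}
where $A$ and $B\not\equiv0$ are entire. For an entire function $f$, write
$$
\delta_N(0,f)=\liminf_{r\to\infty}\frac{m(r,1/f)}{T(r,f)},\qquad
\delta_V(0,f)=\limsup_{r\to\infty}\frac{m(r,1/f)}{T(r,f)}
$$
for the Nevanlinna and Valiron deficiencies of $0$. Let $\rho(f)$ be the order of $f$, and let $\rho_{\log}(f)=\limsup_{r\to\infty}\log T(r,f)/\log\log r$ be its logarithmic order.

The inequality $\delta_N(0,f)>0$ forces $\rho(f)>1/2$, see \cite{GO}. Gundersen, Heittokangas and Wen \cite[Theorem~1]{GHW} proved that for each $\rho\in(1/2,\infty)$ some equation \eqref{lde} has a solution with
$$
\delta_N(0,f)>0\quad\text{and}\quad\rho=\rho(f)\geq\rho(A)\geq\rho(B).
$$
Their coefficients may be as large as the solution. This leads to the following question.
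\begin{quote}
\emph{What is the least growth of the coefficients for which \eqref{lde} can have a solution $f$ of order $\rho$ with $\delta_N(0,f)>0$?}
\end{quote}
Only $A$ needs to be considered. Indeed, if $f\not\equiv0$ has finite order, then $B=-f''/f-Af'/f$ and the lemma on the logarithmic derivative give
\begin{equation}\label{BA}
T(r,B)\leq T(r,A)+O(\log r).
\end{equation}

The answer for $\rho<1$ involves the subharmonic functions
\begin{equation}\label{U}
U_{\rho,q}(z)=\sum_{k=-\infty}^{\infty}q^{k\rho}\log\left|1+\frac{z}{q^k}\right|,\qquad 0<\rho<1,\quad q>1.
\end{equation}
For $1/2<\rho<1$, Lemma~\ref{threshold} below shows that there is exactly one $q=q(\rho)>1$ with $\max_{1<x<q}U_{\rho,q}(-x)=0$. Put
$$
\tau(\rho)=\frac{1}{2\log q(\rho)}.
$$

\begin{theorem}\label{main1}
Let $1/2<\rho<1$.

{\rm(a)} If \eqref{lde} has a solution $f$ of order $\rho$ with $\delta_N(0,f)>0$, then
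$$
\liminf_{r\to\infty}\frac{T(r,A)}{\log^2r}>\tau(\rho).
$$

{\rm(b)} Let $\tau>\tau(\rho)$, $q=e^{1/(2\tau)}$ and $A(z)=\prod_{k=1}^\infty(1+z/q^k)$, so that $T(r,A)\sim\tau\log^2r$. Then there is an entire $B\not\equiv0$ satisfying \eqref{BA} such that \eqref{lde} has a solution $f$ with $T(r,f)\asymp r^\rho$ and $\delta_N(0,f)>0$.
\end{theorem}

Thus both the rate $\log^2r$ and its constant are exact, and the critical constant is not attained. At the ends of the range we have
\begin{equation}\label{ends}
\tau(\rho)\sim\frac{\log2}{2\pi^2(2\rho-1)}\quad(\rho\to\tfrac12),\qquad
\tau(\rho)\sim\frac{1-\rho}{2\log(1+1/\gamma_0)}\quad(\rho\to1),
\end{equation}
where $\gamma_0=0.278\ldots$ is the root of $1+\gamma+\log\gamma=0$. For $\rho\geq1$ the threshold disappears.

\begin{theorem}\label{main2}
Let $1\leq\rho<\infty$, and let $\vp(r)\to\infty$ as $r\to\infty$. There is an equation \eqref{lde} with $A$ transcendental and
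\begin{equation}\label{slow}
T(r,A)+T(r,B)=O(\vp(r)\log r)
\end{equation}
which has a solution $f$ of order $\rho$ with $\delta_N(0,f)\geq1/17$.
\end{theorem}

The bound \eqref{slow} cannot be improved. A bounded $\vp$ would force polynomial coefficients, and these are possible precisely when $2\rho$ is an integer, see Section~\ref{W}.

For Valiron deficiencies, \cite[Theorem~2]{GHW} provides, for each $\rho\in(2,\infty)$, a solution with $\delta_V(0,f)=1$ and $\rho=\rho_{\log}(f)\geq\rho_{\log}(A)\geq\rho_{\log}(B)$. The case $\rho=2$ is left open there. We settle it, and we lower the logarithmic order of the coefficients to one.

\begin{theorem}\label{main3}
Let $2\leq\rho<\infty$, and let $\vp(r)\to\infty$ as $r\to\infty$. There is an equation \eqref{lde}, with $A$ transcendental and satisfying \eqref{slow}, which has a solution $f$ such that
$$
\delta_V(0,f)=1,\qquad\rho_{\log}(f)=\rho,\qquad T(r,f)=O(\vp(r)\log^\rho r).
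$$
\end{theorem}

For $\rho=2$, neither occurrence of $\vp$ can be replaced by a constant. Valiron showed that entire functions with $T(r,f)=O(\log^2r)$ have no finite Valiron deficient values (see \cite{AC}), and polynomial coefficients admit no transcendental solution of order zero.

Section~\ref{W} relates these results to Wittich's theorem and to other earlier work. The construction behind all three theorems is given in Section~\ref{clusters}. Section~\ref{prep} prepares for the proof of Theorem~\ref{main1}, and Sections~\ref{pf1}--\ref{pf3} contain the proofs of Theorems~\ref{main1}--\ref{main3}.

\section{Wittich's theorem and admissible solutions}\label{W}

A solution $f$ of \eqref{lde} is \emph{admissible} if
\begin{equation}\label{adm}
T(r,A)+T(r,B)=o(T(r,f))
\end{equation}
outside a set of finite linear measure. By Wittich's theorem \cite[Theorem~4.3]{Laine}, such a solution has no finite Nevanlinna deficient value other than $0$. Extensions to other kinds of deficiency can be found in \cite{GHW,HPYZ}. It is pointed out in \cite[Section~2]{GHW} that the proofs given there do not decide whether their solutions are admissible. The solutions in Theorems~\ref{main1}(b), \ref{main2} and \ref{main3} satisfy \eqref{adm} with no exceptional set. Hence the exceptional value in Wittich's theorem occurs for every finite order $\rho>1/2$.

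If $A$ and $B$ are polynomials, then every transcendental solution has $2\rho(f)\in\{2,3,4,\ldots\}$, see \cite{GSW}. Conversely, for these orders $\rho$, the equation $f''=z^{2\rho-2}f$ has a solution with $T(r,f)=O(r^\rho)$ that is $O(\exp(-c|z|^\rho))$ in a sector for some $c>0$ \cite[Section~7.4]{Hille}. This solution has order $\rho$ and $\delta_N(0,f)>0$.

The method of \cite{GHW} follows Gol'dberg: one fixes $f$ and finds $A$ by interpolation at the zeros of $f$. An equation with a prescribed solution also appears in Bergweiler's answer \cite{Berg} to a question of Gol'dberg and Ostrovskii. Here we fix $A$ and solve for the zeros of $f$, in the spirit of the electrostatic problems of Stieltjes \cite[Section~6.7]{Szego}. The gain in growth need not reduce the deficiency: Example~\ref{Lind} reproduces the deficiency of the Lindel\"of function used in \cite{GHW}, with coefficients of logarithmic order two. We do not determine the optimal constant in Theorem~\ref{main1} when the numerical value of $\delta_N(0,f)$ is also prescribed.

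\section{Solutions with clustered zeros}\label{clusters}

Write $E_p(w)=(1-w)\exp(\sum_{j=1}^pw^j/j)$, and let $\|\cdot\|$ be the maximum norm on $\C^m$.

\begin{lemma}\label{hermite}
Let $x=(x_1,\ldots,x_m)$ be the zeros of the Hermite polynomial $H_m$, and define $F=(F_1,\ldots,F_m)$ by $F_j(\xi)=\xi_j-\sum_{i\neq j}(\xi_j-\xi_i)^{-1}$. Then $|x_j|\leq m$ and $|x_i-x_j|\geq2/m$ for $i\neq j$. For $y\in\C^m$ with $\|y\|\leq1/(2m)$,
$$
F(x+y)=Jy+R(y),
$$
where $J$ is an invertible matrix, $\|J^{-1}\|\leq1$ and $\|R(y)\|\leq m^4\|y\|^2$.
\end{lemma}

\begin{proof}
The $x_j$ are real and simple, and $H_m''-2zH_m'+2mH_m=0$ gives $x_j=\sum_{i\neq j}(x_j-x_i)^{-1}$. Multiplying by $x_j$ and summing, we get $\sum x_j^2=m(m-1)/2$. If we square and sum instead, the mixed terms cancel in triples. Thus the sum of $(x_i-x_j)^{-2}$ over ordered pairs is also $m(m-1)/2$, and the bounds for $x$ follow.

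With $d=x_j-x_i$ and $v=y_j-y_i$ we have $|v|\leq|d|/2$ and
$$
\frac1{d+v}=\frac1d-\frac v{d^2}+\frac{v^2}{d^2(d+v)}.
$$
The last term has modulus at most $m^3\|y\|^2$, which bounds $R$. The linear part is $(Jy)_j=y_j+\sum_{i\neq j}(y_j-y_i)/(x_j-x_i)^2$. If $|y_j|=\|y\|$, then $\re(\overline{y_j}(Jy)_j)\geq\|y\|^2$. Hence $\|Jy\|\geq\|y\|$.
\end{proof}

\begin{theorem}\label{construction}
Let $A$ be an entire function of finite order, and let $\{b_k\}$ be an infinite sequence of distinct zeros of $A$. Suppose that, for large $k$, $A$ has no other zero in $|z-b_k|<1$, and that
\begin{equation}\label{steep}
\frac{\log|A'(b_k)|}{\log|b_k|}\to\infty .
\end{equation}
Let $m_k$ be positive integers with $\log m_k=O(\log|b_k|)$. Then, for every sufficiently large $k_0$, there are an entire $B\not\equiv0$ and a canonical product $f$ solving \eqref{lde} such that $f$ has exactly $m_k$ zeros in $|z-b_k|<1/4$ for each $k\geq k_0$, and no other zeros.
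\end{theorem}

\begin{proof}
Let $p\geq0$ be the least integer with $\sum m_k|b_k|^{-p-1}<\infty$, the sum being over large $k$. Choose $\veps_k$ with $\veps_k^2=-2/A'(b_k)$. By \eqref{steep}, $\veps_k|b_k|^N\to0$ for every $N$. The set
$$
\mathcal Y=\prod_{k\geq k_0}\left\{y^k\in\C^{m_k}:\|y^k\|\leq\frac1{2m_k^4}\right\}
$$
is convex and compact in the product topology. Let $x^k$, $F^k$, $J_k$, $R_k$ be as in Lemma~\ref{hermite} with $m=m_k$. For $y\in\mathcal Y$ put
$$
\xi^k=x^k+y^k,\qquad z_{k,j}=b_k+\veps_k\xi^k_j,\qquad f_y(z)=\prod_{k\geq k_0}\prod_{j=1}^{m_k}E_p(z/z_{k,j}).
$$
We have $|\xi^k_j|\leq2m_k$. For large $k_0$ the points $z_{k,j}$ are therefore distinct and satisfy $|z_{k,j}-b_k|<1/4$. The function $f_y$ depends continuously on $y$, uniformly on compact sets.

Write $f_y(z)=g_k(z)\prod_j(z-z_{k,j})$ and $A(z)=(z-b_k)A_k(z)$. There is an $N$, independent of $y$ and of the large $k_0$, such that
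\begin{equation}\label{logder}
|g_k'/g_k|+|A_k'/A_k|\leq|b_k|^N\qquad\text{for }|z-b_k|\leq1/4,\ k\geq k_0.
\end{equation}
Indeed, each zero $a$ of $g_k$ satisfies $|z-a|\geq1/2$, and hence $|a|\leq(2|z|+1)|z-a|$. Its contribution $(z/a)^p/(z-a)$ to $g_k'/g_k$ is thus $O(|z/a|^{p+1})$, which is summable. The exponential factors belonging to the $k$th cluster contribute $O(m_k)$. The same argument applies to the Hadamard factorization of $A_k$.

We want $f_y''+Af_y'$ to vanish at every $z_{k,j}$, that is,
$$
2\sum_{i\neq j}\frac1{z_{k,j}-z_{k,i}}+2\frac{g_k'(z_{k,j})}{g_k(z_{k,j})}=-A(z_{k,j}).
$$
After multiplication by $\veps_k/2$ this reads $F^k(\xi^k)=D^k(y)$, where
$$
D^k_j(y)=\veps_k\frac{g_k'(z_{k,j})}{g_k(z_{k,j})}+\xi_j^k\left(1-\frac{A_k(z_{k,j})}{A_k(b_k)}\right).
$$
If $k_0$ is large, then \eqref{logder} gives
$$
\|D^k(y)\|\leq(1+8m_k^2)|\veps_k||b_k|^N\leq\frac1{4m_k^4}.
$$
Also $\|R_k(y^k)\|\leq1/(4m_k^4)$. Hence the continuous map
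$$
y\mapsto\big(J_k^{-1}(D^k(y)-R_k(y^k))\big)_{k\geq k_0}
$$
sends $\mathcal Y$ into itself. By the Schauder--Tychonoff theorem it has a fixed point $y$. For $f=f_y$, the function $B=-(f''+Af')/f$ is entire. If $B\equiv0$, then $T(r,A)=m(r,f''/f')=O(\log r)$, which is impossible because $A\not\equiv0$ has infinitely many zeros.
\end{proof}

The next lemma supplies the coefficients that we will use.

\begin{lemma}\label{coef}
Let $0<t_1<t_2<\cdots$ satisfy $t_{k+1}-t_k\geq c/t_k$ for some $c>0$. Put $a_k=e^{t_k}$ and $A(z)=\prod_k(1+z/a_k)$. Then $\rho(A)=0$,
\begin{equation}\label{TN}
T(r,A)=N(r,1/A)+O(\log r),
\end{equation}
and Theorem~\ref{construction} applies with $b_k=-a_k$. If $m_k\to\infty$, then the resulting solution satisfies \eqref{adm} with no exceptional set.
\end{lemma}

\begin{proof}
An interval $[t,t+1]$ contains $O(t)$ of the points $t_j$. Hence $\rho(A)=0$ and $\sum_je^{-|t-t_j|}=O(t)$ as $t\to\infty$. Now \eqref{TN} follows from
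$$
\log M(e^t,A)=N(e^t,1/A)+\sum_j\log(1+e^{-|t-t_j|}).
$$
Similarly,
$$
\log|a_kA'(-a_k)|=N(a_k,1/A)+\sum_{j\neq k}\log(1-e^{-|t_j-t_k|}).
$$
The terms with $|t_j-t_k|>1$ contribute $O(t_k)$. In the others, $|t_j-t_k|\geq|j-k|h$ with $h=c/(t_k+1)$, so their sum is at least $\frac2h\int_0^\infty\log(1-e^{-x})\,dx=-O(t_k)$. Since $N(r,1/A)/\log r\to\infty$, we obtain \eqref{steep}. Moreover, $a_{k+1}-a_k\geq ca_k/t_k\to\infty$.

If $m_k\to\infty$, then $n(r,1/A)=o(n(r,1/f))$, and \eqref{adm} follows from \eqref{TN} and \eqref{BA}.
\end{proof}

We also need to control the effect of moving zeros. Let $\|v\|_r$ and $m^\pm(r,v)$ denote the means of $|v|$ and of $\max\{\pm v,0\}$ over the circle $|z|=r$.

\begin{lemma}\label{move}
For each $p\geq0$ there is a function $\omega$, with $\omega(\eta)\to0$ as $\eta\to0$, such that $|a'/a-1|\leq\eta\leq1/4$ implies
$$
\big\|\log|E_p(z/a')|-\log|E_p(z/a)|\big\|_r\leq\omega(\eta)\min\{|r/a|^p,|r/a|^{p+1}\}.
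$$
\end{lemma}

\begin{proof}
If $|r/a|\leq1/4$ or $|r/a|\geq4$, integrate $E_p'(w)/E_p(w)=-w^p/(1-w)$ along the segment from $z/a$ to $z/a'$. In the remaining range, use the uniform continuity on compact sets of the map $w\mapsto\log|1-we^{i\theta}|$ from $\C$ to $L^1(0,2\pi)$.
\end{proof}

\section{Preparations for the proof of Theorem~\ref{main1}}\label{prep}

The aim of this section is to show that, among functions with a given number of distinct zeros, \eqref{U} has the smallest minimum modulus in the sense of Lemma~\ref{key}. We use conformal maps onto comb domains, for which see \cite{EY}. The principle that equally spaced slits maximize capacity comes from Dubinin's dissymmetrization \cite{Dub}. Our slits have no axis of symmetry, and we replace dissymmetrization by a concavity argument.

Let $\{a_j\}$ be a nonempty set of distinct positive numbers without accumulation in $(0,\infty)$. Let $m_j>0$ be real numbers with $\sum m_j\log(1+1/a_j)<\infty$. Put
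\begin{equation}\label{Theta}
\Theta(z)=\sum_jm_j\log(1+z/a_j),\qquad u=\re\Theta,\qquad n(r)=\sum_{a_j\leq r}m_j .
\end{equation}
Let $\HH$ be the upper half-plane, and write $[v]=\max\{\re v,\im v\}$.

\begin{lemma}\label{comb}
The function $\Theta$ maps $\HH$ univalently into $\HH$ and is positive on $(0,\infty)$. Its boundary values at $-x$, for $x>0$ and $x\notin\{a_j\}$, are $u(-x)+i\pi n(x)$. Moreover,
\begin{equation}\label{size}
n(|z|)/3\leq[\Theta(z)]\leq5u(|z|),\qquad z\in\HH.
\end{equation}
\end{lemma}

\begin{proof}
We have $\im\Theta'<0$ in the convex domain $\HH$, which implies univalence. If $\arg z\leq\pi/2$, then all terms of $\re\Theta$ are positive and $\re\Theta(z)\geq n(|z|)\log\sqrt2$. If $\arg z\geq\pi/2$, then $\im\Theta(z)\geq\pi n(|z|)/4$. The upper bound follows from $\arg(1+w)\leq\pi\min\{1,|w|\}\leq5\log(1+|w|)$ for $w\in\HH$. The other assertions are clear.
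\end{proof}

For $0<\rho<1$ and $q>1$, put $\ell=\log q$ and $\sigma=\rho\ell$. Let $\Theta_0$, $U=U_{\rho,q}$ and $n_0$ be the functions \eqref{Theta} for $a_k=q^k$ and $m_k=q^{k\rho}$, $k\in\Z$. Then $\Theta_0(qz)=q^\rho\Theta_0(z)$, and $n_0(x)=1/(1-q^{-\rho})$ on $[1,q)$. On $(1,q)$ the function $U(-x)$ is strictly concave and tends to $-\infty$ at both ends. It therefore has a unique maximum point $x_0=e^{t_0}$, where $0<t_0<\ell$. Define
$$
c(\rho,q)=(1-q^{-\rho})U(-x_0)=\max_{x>0}\frac{U(-x)}{n_0(x)}.
$$
This is continuous in $q$, since $\exp U_{\rho,q}(-x)$ is continuous in $(q,x)$.

\begin{lemma}\label{fourier}
We have $c(\rho,q)>\pi\cot\pi\rho$. As $\ell\to0$, uniformly in $\rho$,
\begin{equation}\label{expansion}
c(\rho,q)=(1+O(\ell))\big(\pi\cot\pi\rho+\rho\ell\log2+O(\ell^2)\big).
\end{equation}
\end{lemma}

\begin{proof}
The function $g(t)=\ell e^{-\rho t}U(-e^t)$ has period $\ell$. Its Fourier coefficients are
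$$
\int_0^\infty x^{-s_j-1}\log|1-x|\,dx=\frac{\pi\cot\pi s_j}{s_j},\qquad s_j=\rho+\frac{2\pi ij}{\ell},\quad j\in\Z.
$$
The case $j=0$ gives $\frac\pi\rho\cot\pi\rho=\int_1^qU(-x)x^{-\rho-1}\,dx<c(\rho,q)/\rho$. For $j\neq0$ the coefficient is $-\ell/(2|j|)+O(\ell^2/j^2)$. Hence
$$
g(t)=\frac\pi\rho\cot\pi\rho+\ell\log\left|2\sin\frac{\pi t}\ell\right|+O(\ell^2).
$$
Since $U(-e^t)/n_0(e^t)=\rho(1+O(\ell))g(t)$ for $0<t<\ell$, \eqref{expansion} follows.
\end{proof}

Define $y_0\in(0,\pi)$ by $\pi\cot y_0=c(\rho,q)$. Let $\Sigma$ be the strip of points $w=x+iy$ with $0<y<\pi$. Call a function on $\Sigma$ \emph{regular} if it is continuous, and locally Lipschitz off the line $y=y_0$.

\begin{lemma}\label{ridge}
There are continuous functions $b$ and $X$ on $(0,\pi)$, smooth for $y\neq y_0$, and a regular function $V\geq0$ on $\Sigma$ with the following properties, where $s(x+iy)=x-X(y)$.
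\begin{itemize}
\item[\rm(i)] $b(y)\to0$ as $y\to0$, and $X$ is bounded near $0$. For $y\geq y_0$ we have $b(y)=\pi$ and $X(y)=\log(\pi n_0(1)/\sin y)$.
\item[\rm(ii)] $V(w)\leq b(y)$, with equality whenever $s(w)\in\sigma\Z$.
\item[\rm(iii)] $\iint_{0<s<\sigma}|\nabla V|^2=\pi\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We first identify $\Theta_0(\HH)$. Suppose that $z_\nu$ leaves every compact subset of $\HH$ and that $\Theta_0(z_\nu)\to v\in\HH$. By Lemma~\ref{comb}, $z_\nu$ cannot accumulate on $[0,\infty]$. Nor can it accumulate at a point $-q^k$, where $U=-\infty$. Hence $v$ lies on one of the rays
$$
\im v=\pi n_0(q^k),\qquad\re v\leq c(\rho,q)\,n_0(q^k),\qquad k\in\Z.
$$
Conversely, each point of these rays is a boundary value of $\Theta_0$, and so it is not in $\Theta_0(\HH)$ by univalence. The complement of the rays in $\HH$ is connected, and it therefore equals $\Theta_0(\HH)$.

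It follows that $w_0(\zeta)=\log\Theta_0(e^\zeta)$ maps $\Sigma$ conformally onto $\Sigma$ minus the slits
$$
\{x+iy:\ y_0\leq y<\pi,\ e^x\sin y=\pi n_0(1)e^{k\sigma}\},\qquad k\in\Z,
$$
and that $w_0(\zeta+\ell)=w_0(\zeta)+\sigma$. Put $V=\im w_0^{-1}$ off the slits and $V=\pi$ on them. Then $V$ is continuous. Reflection on each side of a slit shows that $V$ is locally Lipschitz away from the tips. Thus $V$ is regular.

(2) Write $\zeta=t+i\theta$ and $z=e^\zeta$, and put
$$
Y(t,\theta)=\arg\Theta_0(z),\qquad\psi(t,\theta)=\arg(z\Theta_0'(z))\in(0,\theta).
$$
Both functions have period $\ell$ in $t$. Let $I=(t_0/2,\,t_0/2+\ell/2)$, and note that $t_0\in I$. We claim that
\begin{equation}\label{psi}
\psi_t>0\ \text{ for }t\in I,\qquad\psi_t<0\ \text{ for }t\in I+\ell/2.
\end{equation}
The bounded harmonic function $\arg\Theta_0'(e^\zeta)$ has boundary values $-\pi$ on the intervals $(0,t_0)+\ell\Z$ of the upper edge of $\Sigma$, and $0$ on the rest of the boundary. Hence $\psi=\theta-\pi\chi$, where $\chi$ is the harmonic measure of these intervals.

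For $\lambda\in I$, consider $\chi(2\lambda-t,\theta)-\chi(t,\theta)$ in the rectangle $\lambda<t<\lambda+\ell/2$, $0<\theta<\pi$. It vanishes on the vertical sides and on the lower side. On the upper side it is nonnegative and not almost everywhere zero, because $2\lambda-t$ is closer than $t$ to $t_0/2+\ell\Z$. So it is positive inside, and Hopf's lemma gives $\chi_t(\lambda,\theta)<0$. Since $\chi$ is even about $t=t_0/2$, this proves \eqref{psi}.

(3) Fix $\theta\in(0,\pi)$. Since $\Theta_0(e^{t+i\theta})$ is the integral of $z\Theta_0'(z)$ with respect to $t$ from $-\infty$, we have $\min_t\psi<Y<\max_t\psi$. From $w_0'=z\Theta_0'/\Theta_0$ we get
$$
Y_t=|w_0'|\sin(\psi-Y),\qquad Y_\theta=|w_0'|\cos(\psi-Y).
$$
At a zero of $Y_t$ we thus have $\psi=Y$. Consequently $\psi$ is not extremal there, and
$$
\psi_t\neq0,\qquad Y_{tt}=|w_0'|\psi_t,\qquad Y_\theta>0.
$$
By \eqref{psi}, every local minimum of $Y(\cdot,\theta)$ lies in $I+\ell\Z$, and every critical point in $I$ is a nondegenerate local minimum. Hence $I$ contains exactly one critical point $t(\theta)$, and this is a global minimum. The implicit function theorem shows that $t(\theta)$ is smooth. The function $\beta(\theta)=\min_tY(t,\theta)$ satisfies $\beta'=Y_\theta(t(\theta),\theta)>0$.

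The function $Y$ extends continuously to $\overline\Sigma$. On the lower edge $Y=0$. On the upper edge $\pi\cot Y=U(-e^t)/n_0(e^t)$, with $Y=\pi$ for $t\in\ell\Z$. So the minimum on the upper edge is $y_0$, attained exactly on $t_0+\ell\Z$. Therefore $\beta$ maps $(0,\pi)$ onto $(0,y_0)$, and $t(\theta)\to t_0$ as $\theta\to\pi$.

(4) For $0<y<y_0$ define
$$
b(y)=\beta^{-1}(y),\qquad X(y)=\re w_0\big(t(b(y))+ib(y)\big),
$$
and for $y\geq y_0$ use the formulas in (i). Both functions are continuous at $y_0$ by (3), and $X$ is bounded near $0$ because $t(\theta)\in I$. If $w=w_0(t+i\theta)$ and $y<y_0$, then $y\geq\beta(\theta)$, that is, $V(w)=\theta\leq b(y)$. Equality holds at $X(y)+iy$, and hence at its translates by $\sigma\Z$. For $y\geq y_0$ the points with $s\in\sigma\Z$ form the slits. This proves (i) and (ii).

Finally, the integral in (iii) is the area of $w_0^{-1}(\{0<s<\sigma\})$. Up to a null set, this is a fundamental set for the translation $\zeta\mapsto\zeta+\ell$ of $\Sigma$, so its area is $\pi\ell$.
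\end{proof}

\begin{lemma}\label{key}
For $0<\rho<1$ and $q>1$ there are constants $\kappa,C\geq0$, depending only on $\rho$ and $q$, with the following property. Let $u$ and $n$ be as in \eqref{Theta}. Suppose that $0<r_1<r_2$, $n(r_1)>0$ and
\begin{equation}\label{hyp}
u(-x)\leq c(\rho,q)\,n(x),\qquad r_1<x<r_2.
\end{equation}
Put $L=\log(r_2/r_1)$ and $S=\log(u(r_2)/n(r_1))$. Then the number $K$ of points $a_j$ in $(r_1,r_2)$ satisfies
\begin{equation}\label{keyineq}
K\geq\frac L{\log q}-\kappa(S-\rho L)-C.
\end{equation}
\end{lemma}

\begin{proof}
(1) For $d>0$, let $\mathcal W(d)$ consist of the regular functions $W$ with $0\leq W\leq b(y)$ on $\Sigma$ and $W=b(y)$ outside $\{0<s<d\}$. Define
$$
G(d)=\inf_{W\in\mathcal W(d)}\iint_{0<s<d}|\nabla W|^2\in[0,\infty].
$$
The function that equals $V$ on $\{0<s<\sigma\}$ and $b(y)$ elsewhere shows that $G(\sigma)\leq\pi\ell$.

Let $0<h<d$, $W\in\mathcal W(d)$ and $W_h(w)=W(w-h)$. Then $\min\{W,W_h\}$ belongs to $\mathcal W(d+h)$. It equals $W$ on $\{0<s<h\}$ and $W_h$ on $\{d<s<d+h\}$. The function $\max\{W,W_h\}$ equals $b(y)$ outside $\{h<s<d\}$, so it is a translate of a member of $\mathcal W(d-h)$. Almost everywhere on $\{h<s<d\}$,
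$$
|\nabla\min\{W,W_h\}|^2+|\nabla\max\{W,W_h\}|^2=|\nabla W|^2+|\nabla W_h|^2.
$$
Adding the integrals and taking the infimum, we obtain
$$
G(d+h)+G(d-h)\leq2G(d).
$$
Starting from $d=\sigma$ and iterating, we see that $G$ is finite everywhere. Being midpoint concave and nonnegative, $G$ is concave. A supporting line at $\sigma$ gives constants $P,Q$ with
\begin{equation}\label{support}
G(d)\leq Pd+Q\quad(d>0),\qquad P\rho\ell+Q\leq\pi\ell.
\end{equation}
Here $P,Q\geq0$ because $G\geq0$.

(2) We show that \eqref{hyp} implies
\begin{equation}\label{length}
\pi L\leq PS+QK+C_1,\qquad C_1=C_1(\rho,q).
\end{equation}
The function $w(\zeta)=\log\Theta(e^\zeta)$ maps $\mathcal R=(\log r_1,\log r_2)\times(0,\pi)$ univalently into $\Sigma$. By Lemma~\ref{ridge}(i), the difference
$$
\log[e^w]-s(w)=X(y)+\log\max\{\cos y,\sin y\}
$$
is bounded on $\Sigma$. Hence \eqref{size} shows that $w(\mathcal R)\subset\{s_-<s<s_+\}$, where $s_+-s_-=S+C_2$ and $C_2=C_2(\rho,q)$.

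Let $t+i\pi$ be a point of the upper side of $\mathcal R$ with $e^t\notin\{a_j\}$. By Lemma~\ref{comb} and \eqref{hyp}, its image under $w$ satisfies
$$
y_0\leq y<\pi,\qquad s=\log\big(n(e^t)/n_0(1)\big).
$$
These values of $s$ number at most $K+1$, and they divide $(s_-,s_+)$ into at most $K+2$ intervals. On the part of $\Sigma$ corresponding to an interval of length $d$, place a translate of a nearly minimizing member of $\mathcal W(d)$. The pieces agree on the dividing curves, where they equal $b(y)$. By \eqref{support} we obtain a regular function $W$ with $0\leq W\leq b(y)$ and
$$
\iint_{s_-<s<s_+}|\nabla W|^2\leq P(S+C_2)+Q(K+2)+1.
$$

For $e^t\in(r_1,r_2)\setminus\{a_j\}$, the continuous function $\theta\mapsto W(w(t+i\theta))$ tends to $0$ as $\theta\to0$ and to $\pi$ as $\theta\to\pi$. It is locally Lipschitz off the set where $\im w(t+i\theta)=y_0$, and that set is discrete in $(0,\pi)$ by real analyticity. Thus $\int_0^\pi|\partial_\theta(W\circ w)|\,d\theta\geq\pi$. The Cauchy--Schwarz inequality and the conformal invariance of the Dirichlet integral give
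$$
\pi L\leq\iint_{\mathcal R}|\nabla(W\circ w)|^2\leq\iint_{s_-<s<s_+}|\nabla W|^2,
$$
which proves \eqref{length}.

(3) We claim that $Q>0$. By Lemma~\ref{fourier}, there are $\rho'\in(0,\rho)$ close to $\rho$ and $q'$ close to $1$ with $c(\rho',q')<c(\rho,q)$. Then $u=U_{\rho',q'}$ satisfies \eqref{hyp} for all $x>0$, and $S=\rho'L+O(1)$. If $Q=0$, then letting $L\to\infty$ in \eqref{length} gives $\pi\leq P\rho'$. This contradicts the inequality $P\rho\leq\pi$ from \eqref{support}.

Finally, $\pi-P\rho\geq Q/\ell$ by \eqref{support}. So \eqref{length} yields
$$
QK\geq QL/\ell-P(S-\rho L)-C_1,
$$
which is \eqref{keyineq} with $\kappa=P/Q$.
\end{proof}

\begin{lemma}\label{threshold}
For $1/2<\rho<1$, the function $q\mapsto c(\rho,q)$ is strictly increasing and has exactly one zero $q(\rho)$. The relations \eqref{ends} hold.
\end{lemma}

\begin{proof}
Suppose that $q'>q$ and $c(\rho,q')\leq c(\rho,q)$. Then Lemma~\ref{key} applies to $U_{\rho,q'}$, for which $S=\rho L+O(1)$ and $K=L/\log q'+O(1)$. Letting $L\to\infty$ gives a contradiction. Next, $c(\rho,q)\to\pi\cot\pi\rho<0$ as $q\to1$, while $U_{\rho,q}(-3)\to\log2>0$ as $q\to\infty$. The first assertion follows by continuity.

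Take $\ell=\lambda(\rho-1/2)$ in \eqref{expansion}, with $\lambda>0$ fixed. As $\rho\to1/2$, the sign of $c(\rho,q)$ becomes that of $\lambda\log2-2\pi^2$, if this is nonzero. By monotonicity we get the first relation in \eqref{ends}.

For the second relation, fix $\gamma>0$, define $q$ by $q^{1-\rho}=1+1/\gamma$, and let $\rho\to1$. Then $q\to\infty$. For $1<x<q$, the terms of $U(-x)$ with $k\geq1$ have sum at most $-\gamma x$, and this sum tends to $-\gamma x$ for fixed $x$. The terms with $k\leq-1$ have sum $o(1)(1+\log x)$. Hence
$$
\max_{1<x<q}U(-x)\to\max_{x>1}\big(\log(x-1)-\gamma x\big)=-(1+\gamma+\log\gamma).
$$
By monotonicity, $q(\rho)^{1-\rho}\to1+1/\gamma_0$.
\end{proof}

The last lemma shows that small coefficients force the zeros of a solution to cluster. The comparison of $f'/f$ with $-B/A$ where $A$ is large is a familiar device, compare \cite{HMR}.

\begin{lemma}\label{localize}
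Let $A$ be transcendental, and let $f\not\equiv0$ be a solution of \eqref{lde} of finite order. Fix $\tau>0$ and $\veps,\eta\in(0,1/4]$. Let $R$ be sufficiently large and such that $T(R,A)\leq\tau\log^2R$. If $t\in[R^\veps/2,\,2R^{1-\veps}]$ is the modulus of a zero of $f$, then $A$ has a zero $a$ with $\big||a|/t-1\big|\leq\eta$.
\end{lemma}

\begin{proof}
Suppose that there is no such $a$, and let $|r/t-1|\leq\eta/2$. The first main theorem gives
$$
\|\log|A|\|_{R/2}+n(R/2,1/A)=O(\log^2R),\qquad n(R^{1-\veps/2},1/A)=O(\log R).
$$
Apply the Poisson--Jensen formula to $A$ in $|z|<R/2$, and consider the oscillation of each term on $|z|=r$. For the Poisson integral it is $O(R^{-\veps}\log^2R)$. For the term belonging to a zero $a$, it is $O(R^{-\veps/2})$ if $|a|>R^{1-\veps/2}$, and it is bounded in terms of $\eta$ otherwise. The total is $O(\log R)=O(\log r)$. Hence
\begin{equation}\label{Alarge}
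\log|A(z)|\geq\log M(r,A)-O(\log r),\qquad|z|=r.
\end{equation}

By \cite{Gun}, there is an $N$ such that $|f''(z)/f(z)|\leq|z|^N$ for large $|z|$ outside a set of finite logarithmic measure. Choose radii $r'<t<r''$ in the above range for which this estimate holds and on whose circles $f$ has no zeros. The function $B/A$ is analytic in $r'\leq|z|\leq r''$, and
$$
\frac{f'}f+\frac BA=-\frac{f''}{Af}.
$$
Since $\log M(r,A)/\log r\to\infty$, \eqref{Alarge} shows that the integral of the right side over the boundary of this annulus has modulus less than $2\pi$ for large $R$. So $f$ has no zeros in the annulus, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{pf1}

\emph{Proof of} (a). If $A$ were a polynomial, then so would be $B$ by \eqref{BA}, and $\rho\geq1$ would follow from Section~\ref{W}. Hence $A$ is transcendental. We may assume that $T(R,A)\leq\tau\log^2R$ for some $\tau<\infty$ and arbitrarily large $R$. Below, $R$ tends to infinity through such values.

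Write $f(z)=c_0z^\nu g(z)$ with $g(z)=\prod_j(1-z/z_j)$. Then $\delta:=\delta_N(0,g)=\delta_N(0,f)>0$. Put
$$
v(z)=\sum_j\log\left|1+\frac z{|z_j|}\right|,\qquad\Lambda(r)=\sum_j\min\left\{1,\frac r{|z_j|}\right\}.
$$
The integral of $\log|1-re^{i\theta}/z_j|$ over a set of angles is at least the integral of $\log|1+re^{i\theta}/|z_j||$ over the arc of the same length centred at $\pi$. Applying this to the set where $|g|<1$, we get, for large $r$,
$$
m^-(r,v)\geq m(r,1/g)\geq\frac\delta2N(r,1/g).
$$
For $x>0$ and $|\theta|\leq\pi/3$ we have $\log|1+xe^{i\theta}|\geq\log(1+x/2)\geq\frac13\min\{1,x\}$. Therefore
$$
\frac{\Lambda(r)}9\leq m^+(r,v)=N(r,1/g)+m^-(r,v)\leq\left(1+\frac2\delta\right)m^-(r,v).
$$
So there is a $\delta_1>0$ with $m^-(r,v)\geq4\delta_1\Lambda(r)$ for all large $r$.

Choose $\eta\in(0,1/4]$ so that $\omega(\eta)\leq2\delta_1$ in Lemma~\ref{move} with $p=0$. By Lemma~\ref{threshold} and continuity, we can choose $q\in(1,q(\rho))$ with $c(\rho,q)\geq-\delta_1$. Put $\ell=\log q$, and fix $\veps\in(0,1/4]$.

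Using Lemma~\ref{localize}, replace each $|z_j|\in[R^\veps/2,\,2R^{1-\veps}]$ by the modulus of a zero of $A$, with relative error at most $\eta$. Leave the other $|z_j|$ unchanged. Let $u$ and $n$ be the functions \eqref{Theta} formed with the resulting points, counted with multiplicity. Then $\|u-v\|_r\leq2\delta_1\Lambda(r)$ and $n(r)\leq n(2r,1/g)\leq2\Lambda(r)$. Since $u(-r)$ is the minimum of $u$ on $|z|=r$, we obtain
$$
u(-r)\leq-m^-(r,u)\leq-2\delta_1\Lambda(r)\leq c(\rho,q)\,n(r),\qquad r\geq R^\veps.
$$

Apply Lemma~\ref{key} with $r_1=R^\veps$ and $r_2=r\in(R^\veps,R^{1-\veps})$. Each of the new points in $(r_1,r_2)$ is the modulus of a zero of $A$, so $K\leq n(r,1/A)$. For large $R$ we have $n(r_1)\geq1$ and $u(r)\leq v(2r)\leq r^{\rho+\veps}$. Hence $S-\rho L\leq2\veps\log R$, and
$$
n(r,1/A)\geq\frac{\log r}\ell-\left(2\kappa+\frac1\ell\right)\veps\log R-C.
$$
Integration with respect to $dr/r$ over $(R^\veps,R^{1-\veps})$ gives
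$$
T(R,A)\geq N(R,1/A)-O(1)\geq\left(\frac{1-2\veps}{2\ell}-\left(2\kappa+\frac1\ell\right)\veps\right)\log^2R-O(\log R).
$$
The numbers $\kappa$ and $\ell$ do not depend on $\veps$. Letting $R\to\infty$ and then $\veps\to0$, we conclude that
$$
\liminf_{r\to\infty}\frac{T(r,A)}{\log^2r}\geq\frac1{2\log q}>\tau(\rho).\eqno\Box
$$

\medskip\noindent
\emph{Proof of} (b). Here $q<q(\rho)$. By Lemma~\ref{threshold}, $U=U_{\rho,q}$ is negative on the whole negative axis. Lemma~\ref{coef} with $a_k=q^k$ gives $T(r,A)\sim\log^2r/(2\log q)=\tau\log^2r$. Apply Theorem~\ref{construction} with $b_k=-q^k$ and $m_k=\lceil q^{k\rho}\rceil$. The resulting solution $f$ is a canonical product of genus zero.

Let $v(z)=\sum_{k\geq k_0}m_k\log|1+z/q^k|$. The zeros of $f$ in the $k$th cluster differ from $-q^k$ by a relative error $O(q^{-k})$. Since $\sum_km_k\min\{1,r/q^k\}=O(r^\rho)$, Lemma~\ref{move} gives $\|\log|f|-v\|_r=o(r^\rho)$. From $\|\log|1+z/a|\|_r\leq2\log(1+r/a)$ we get $\|v-U\|_r=O(\log^2r)$. Thus
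$$
T(r,f)=m^+(r,U)+o(r^\rho),\qquad m(r,1/f)=m^-(r,U)+o(r^\rho).
$$
The functions $r^{-\rho}m^\pm(r,U)$ are continuous and invariant under $r\mapsto qr$. They are positive, because $U$ is positive near $r$ and negative near $-r$. Hence $T(r,f)\asymp m(r,1/f)\asymp r^\rho$, and so $\delta_N(0,f)>0$. \hfill$\Box$

\section{Proof of Theorem~\ref{main2}}\label{pf2}

We may assume that $\vp$ is nondecreasing. Choose $t_1\geq1$ and $t_{k+1}\geq t_k+1$ so that $a_k=e^{t_k}$ satisfies $\vp(a_k)\geq k$. Take $A$ from Lemma~\ref{coef}, and take $f$ and $B$ from Theorem~\ref{construction} with $m_k=\lceil a_k^\rho\rceil$. Since $n(r,1/A)\leq\vp(r)$ for large $r$, \eqref{slow} follows from \eqref{TN} and \eqref{BA}. The function $f$ is a canonical product of order $\rho$ and genus $p=\lfloor\rho\rfloor\geq1$. By taking $k_0$ large, we ensure that each of its zeros has the form $a=-|a|e^{i\alpha}$ with $\cos p\alpha\geq7/8$.

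That zeros near a ray force a deficiency in genus $p\geq1$ goes back to Edrei, Fuchs and Hellerstein \cite{EFH}. We give a direct estimate. For $x>0$, the Fourier expansion
$$
\log|E_p(xe^{i\theta})|=\log^+x+\sum_{j\geq1}\gamma_j(x)\cos j\theta
$$
has
$$
\gamma_p(x)=\frac{x^p-\min\{x,1/x\}^p}p\geq2\log^+x,\qquad
\gamma_{2p}(x)=-\frac{\min\{x,1/x\}^{2p}}{2p}\leq0.
$$
Note that $(1-\cos p\theta)^2=\frac32-2\cos p\theta+\frac12\cos2p\theta$ and $\cos2p\alpha>0$. With $x=r/|a|$ we obtain
\begin{align*}
\frac1{2\pi}\int_0^{2\pi}&\log|E_p(-re^{i\theta}/a)|\,(1-\cos p\theta)^2\,d\theta\\
&=\tfrac32\log^+x-\gamma_p(x)\cos p\alpha+\tfrac14\gamma_{2p}(x)\cos2p\alpha\leq-\tfrac14\log^+x.
\end{align*}
Sum over the zeros, and use $0\leq(1-\cos p\theta)^2\leq4$. This gives $4m(r,1/f)\geq N(r,1/f)/4$. As $T(r,f)=m(r,1/f)+N(r,1/f)$, we get $\delta_N(0,f)\geq1/17$. \hfill$\Box$

\begin{example}\label{Lind}
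Let $\rho>1/2$ be a noninteger, let $p=\lfloor\rho\rfloor$, and let
$$
L_\rho(z)=\prod_{j=1}^\infty E_p(-z/j^{1/\rho})
$$
be the Lindel\"of function. For any $\vp(r)\to\infty$ there is an equation \eqref{lde} with $T(r,A)+T(r,B)=O(\vp(r)\log^2r)$ and with a solution $f$ such that $T(r,f)\sim T(r,L_\rho)$ and $\delta_N(0,f)=\delta_N(0,L_\rho)$.

To see this, assume that $\vp$ is nondecreasing and that $1\leq\vp(e^t)\leq t$ for $t\geq1$. Use Lemma~\ref{coef} with $t_1=1$ and $t_{k+1}=t_k+1/\vp(e^{t_k})$. Then $n(r,1/A)=O(\vp(r)\log r)$, which gives the bound for the coefficients. Let $m_k$ be the number of $j$ with $a_k\leq j^{1/\rho}<a_{k+1}$, so that $m_k\to\infty$. The zeros of the solution from Theorem~\ref{construction} can be matched with all but finitely many zeros of $L_\rho$ so that the ratios tend to $1$. Each single factor contributes $O(r^p+\log r)$ to the mean $\|\cdot\|_r$, and
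$$
\sum_j\min\{(r/j^{1/\rho})^p,(r/j^{1/\rho})^{p+1}\}=O(r^\rho).
$$
Lemma~\ref{move} therefore gives $\|\log|f/L_\rho|\|_r=o(r^\rho)$. Since $T(r,L_\rho)\asymp r^\rho$, the assertion follows.
\end{example}

\section{Proof of Theorem~\ref{main3}}\label{pf3}

We distribute the zeros as Anderson and Clunie \cite{AC} do, with each multiple zero replaced by a cluster from Theorem~\ref{construction}. Assume that $\vp$ is nondecreasing and that $\vp(r)\leq\log\log r$ for large $r$. Set $t_0=0$ and $M_0=1$. Recursively, choose $t_k\geq t_{k-1}+1$ so large that $a_k=e^{t_k}$ satisfies $\vp(a_k-1)\geq kM_{k-1}$, and put
$$
m_k=kM_{k-1}\lceil t_k^{\rho-1}\rceil,\qquad M_k=M_{k-1}+m_k.
$$
Then $m_k=O(t_k^\rho)$. Lemma~\ref{coef} and Theorem~\ref{construction} give $A$, $B$ and a solution $f$ of genus zero. Taking $k_0$ large, we may assume that each zero $a$ of $f$ satisfies $|a|\geq1$ and $|\arg(-a)|\leq\pi/6$.

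For $a_k-1\leq r<a_{k+1}-1$ we have
$$
n(r,1/A)\leq k\leq\vp(r),\qquad n(r,1/f)\leq M_k\leq2m_k=O(\vp(r)\log^{\rho-1}r).
$$
The first bound yields \eqref{slow}. The second implies $n(t,1/f)=O(\log^\rho t)$, and hence
$$
T(r,f)\leq\log M(r,f)\leq N(r,1/f)+r\int_r^\infty\frac{n(t,1/f)}{t^2}\,dt=O(\vp(r)\log^\rho r).
$$
On the other hand, $N(a_k^2,1/f)\geq m_kt_k/2\geq t_k^\rho/2$ for large $k$. Thus $\rho_{\log}(f)=\rho$.

Now let $r=a_k-1$ with $k$ large. Since $\rho\geq2$,
$$
N(r,1/f)\leq M_{k-1}t_k\leq m_k/k.
$$
For $|\theta|\leq\pi/6$, every factor of $f$ satisfies $|1-re^{i\theta}/a|\geq1+r/(2|a|)$. For the $m_k$ zeros in the $k$th cluster this is at least $5/4$. Hence
$$
T(r,f)\geq\frac{m_k}6\log\frac54.
$$
So $N(r,1/f)/T(r,f)\to0$ along these radii, and $\delta_V(0,f)=1$. \hfill$\Box$

\end{document}
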